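\documentclass[12pt,reqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\pee}{\mathbb P}
\newcommand{\caE}{\mathcal E}
\newcommand{\fe}{\mathcal F}
\newcommand{\si}{\sigma}
\newcommand{\la}{\Lambda}
\newcommand{\epsi}{\varepsilon}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Block dynamics and the Poincar\'e inequality\\ for one-dimensional Gibbs measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chazottes, Collet and Redig on the Poincar\'e
inequality for one-dimensional Gibbs measures with infinite-range interaction. The argument
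combines a law of large numbers for Lipschitz functions on one interval with a maximum
principle for the eigenfunctions of a block dynamics. It shows that the coupling hypothesis
of that theorem can be dropped: a finite first moment of the interaction suffices. For the
long-range Ising model, this gives the inequality at all temperatures for every decay exponent
larger than $2$, instead of $4$. The coupling whose existence the theorem also asserts is
obtained from a one-line recursion.
\end{abstract}

\section{Introduction}

Exponential relaxation in $L^2$ of a Glauber dynamics amounts to a Poincar\'e inequality for
its Gibbs measure, and there are several routes to such an inequality. At high temperature one
can use Dobrushin's condition \cite{wu}, its block version \cite{ds,ah}, or disagreement
percolation \cite{crv}. In dimension one, no restriction on the temperature should be needed.
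This is known for finite-range interactions \cite{hs89}, and the stronger log-Sobolev
inequality holds for finite-range and exponentially decaying ones \cite{zeg,laroche}. For
continuous spins with polynomially decaying pair interactions, it is derived in \cite{mn} from
correlation inequalities.

For discrete spins and general polynomially decaying interactions, the Poincar\'e inequality is
due to Chazottes, Collet and Redig \cite[Theorem 5.1]{ccr}. Unlike the time-dependent Gaussian
bound of the same paper, which follows directly from Young's inequality, this theorem has a long
proof. The variance is decomposed into martingale increments, and each increment is telescoped
along a coupling. After H\"older's inequality, one has to bound the density of a configuration
spliced from the two coupled copies. The coupling itself is controlled through the return
probabilities of the house-of-cards chain \cite{bfg}.

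In this paper we take a shorter route, in which a square-integrable gradient is never
transported along a coupling. We resample whole intervals of $L$ sites and look at the largest
discrete derivative of an eigenfunction of this dynamics. If it occurs at site $x$, then each of
the $L$ intervals containing $x$ contributes $1$ to the eigenvalue. The other intervals subtract,
in total, at most a constant times the mean deviation of a $1$-Lipschitz function of $L$ spins.
It is therefore enough to make this deviation a small fraction of $L$. That is a law of large
numbers, and no rate is required. It holds because, on an interval of a well-chosen length, the
Gibbs measure has bounded density with respect to a Markov chain of blocks satisfying Doeblin's
condition.

The tools are classical. Contraction by block updates goes back to \cite{ds,ah}, and the
estimate of a spectral gap through the Lipschitz norm of an eigenfunction to \cite{chen}.
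Comparison of measures with bounded relative density is from \cite{hs87}, and truncation of a
long-range interaction appears in \cite{mn}. Concentration via coupling is developed in
\cite{marton,cckr}, and couplings by blocks of growing length in \cite{jop,gt}. What we add is
the reduction of the block estimate to a law of large numbers, together with the choice of scale
that makes this law elementary. We obtain the following.
\begin{enumerate}
\item The Poincar\'e inequality holds for every interaction with a finite first moment. No
coupling is assumed, and the constant depends only on a norm of the interaction.
\item If the tail of the interaction is $O(m^{-\alpha})$, the one-sided conditional measures can
be coupled with disagreement probability $O(j^{1-\alpha})$ at distance $j$. No renewal estimate
is needed.
\end{enumerate}
These two statements contain both assertions of \cite[Theorem 5.1]{ccr}.

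\section{Notations, definitions}

\subsection{Configurations and functions}

Let $\Omega=\{0,1\}^{\Z}$. For $I\subset\Z$, put $\Omega_I=\{0,1\}^I$ and let $\fe_I$ be the
$\si$-field of the spins in $I$. Intervals are intervals of $\Z$, the number of sites of $I$ is
$|I|$, and $d(x,I)$ is the distance from $x$ to $I$. Juxtaposition, as in $\xi_I\si_{I^c}$,
means concatenation, and $\si^x$ is $\si$ with the spin at $x$ reversed. We write
\[
\nabla_xf(\si)=f(\si^x)-f(\si),
\]
and call $f$ \emph{$1$-Lipschitz} if $|\nabla_x f|\le1$ for all $x$.

\subsection{Gibbs measures}

An interaction is a translation-invariant family of functions $U(A,\cdot)$, indexed by the
nonempty finite sets $A\subset\Z$, such that $U(A,\cdot)$ is $\fe_A$-measurable and
$\sum_{A\ni0}\|U(A,\cdot)\|_\infty<\infty$. As in \cite{ccr}, we assume throughout that
\begin{equation}\label{moment}
\sum_{A\ni0}\diam(A)\,\|U(A,\cdot)\|_\infty<\infty .
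\end{equation}
For integers $r\ge0$, define the non-increasing sequences
\[
v(r)=\sum_{A\ni0,\ \diam(A)\ge r}\|U(A,\cdot)\|_\infty,\qquad \tau(r)=\sum_{s>r}v(s).
\]
By \eqref{moment} we can fix $b\ge1$ such that
\[
\sum_{r\ge0}v(r)=\sum_{A\ni0}(1+\diam(A))\,\|U(A,\cdot)\|_\infty\le b,
\qquad\text{and we set}\quad c=e^{-4b}.
\]

For a finite interval $I$ and $\si\in\Omega$, let $\mu_I^\si$ be the probability measure on
$\Omega_I$ proportional to $e^{-H_I^\si}$, where
\[
H_I^\si(\xi)=\sum_{A\cap I\ne\emptyset}U(A,\xi_I\si_{I^c}).
\]
A Gibbs measure is a probability measure on $\Omega$ having the $\mu_I^\si$ as conditional laws.
Gibbs measures on a half-line $(i,\infty)$, with the spins $\si_{\le i}$ frozen, are defined in
the same way.

We shall use the following observation repeatedly. If two probability measures on a finite set
are proportional to $e^{-H}$ and $e^{-H'}$, then
\begin{equation}\label{tilt}
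|H-H'|\le t\quad\Longrightarrow\quad
\text{each measure is at most $e^{2t}$ times the other.}
\end{equation}

\begin{lemma}\label{ratio}
For every finite interval $I$ and all $\si,\eta\in\Omega$,
\[
e^{-4t}\mu_I^\si\le\mu_I^\eta\le e^{4t}\mu_I^\si,\qquad\text{where}\quad
t=\sum_{x\notin I:\ \si_x\ne\eta_x}v(d(x,I)).
\]
\end{lemma}

\begin{proof}
A set $A$ contributes to $H_I^\si-H_I^\eta$ only if it meets $I$ and contains one of these sites
$x$. In that case $\diam(A)\ge d(x,I)$. Hence $|H_I^\si-H_I^\eta|\le2t$, and \eqref{tilt} applies.
\end{proof}

The Gibbs measure is unique, both on $\Z$ and on a half-line with frozen past
\cite[Section 8.3]{geo}. We recall why. Since $t\le2b$ in Lemma \ref{ratio}, any two Gibbs
measures satisfy $\nu\ge c^2\nu'$, first on cylinders and then on all events. Let $a$ be the
largest number such that $\nu\ge a\nu'$. If $a<1$, then $(\nu-a\nu')/(1-a)$ is a Gibbs measure,
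so it also dominates $c^2\nu'$, contradicting the choice of $a$. Thus $\nu=\nu'$.

We denote by $\mu$ the Gibbs measure on $\Z$. It is trivial on the tail $\si$-field, because
conditioning on a tail event gives a Gibbs measure. We denote by $\mu^\si_{(i,\infty)}$ the Gibbs
measure on $(i,\infty)$ with past $\si_{\le i}$. By uniqueness, it is a version of the conditional
law of $\mu$ given $\si_{\le i}$, and it is the weak limit of $\mu^\si_{(i,N]}$ as $N\to\infty$.
Passing to this limit, we see that Lemma \ref{ratio} also holds for $I=(i,\infty)$, and that
conditioning $\mu^\si_{(i,\infty)}$ on the spins in $(i,j]$ gives the Gibbs measure on
$(j,\infty)$ with the extended past.

\subsection{Coupling}

Two probability measures $\nu,\nu'$ on a finite set have a maximal coupling. If $\nu\ge a\nu'$,
the two copies differ with probability at most $1-a$ under this coupling.

Given, for each $i$ and $\si$, a coupling $\pee_{i,\si}$ of $\mu^\si_{(i,\infty)}$ and
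$\mu^{\si^i}_{(i,\infty)}$, we put, following \cite{ccr},
\[
\Theta(j)=\sup_{i,\si}\pee_{i,\si}\big(\xi^1_{i+j}\ne\xi^2_{i+j}\big),\qquad
\|\Theta^{1/q}\|_1=\sum_{j\ge1}\Theta(j)^{1/q}.
\]

\subsection{Inequalities}

The Poincar\'e inequality compares $\var_\mu(f)$ with
\[
\caE(f,f)=\sum_{x\in\Z}\int(\nabla_xf)^2\,d\mu .
\]
For the uniform measure $u$ on a finite cube $\Omega_I$, it reads
\begin{equation}\label{cube}
\var_u(g)\le\frac14\sum_{x\in I}\int(\nabla_xg)^2\,du .
\end{equation}
Indeed, in the Fourier--Walsh basis the two sides are $\sum_{S\ne\emptyset}\hat g(S)^2$ and
$\sum_S|S|\,\hat g(S)^2$.

\section{The Poincar\'e inequality via block dynamics}

We prove the inequality in a finite volume, uniformly in the volume and in the boundary
condition, and then pass to the limit. Only \eqref{moment} is needed for this. For the statement
about $\Theta$, we use the tail condition
\begin{equation}\label{tail}
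\sum_{A\ni0,\ \diam(A)>m}\|U(A,\cdot)\|_\infty\le\frac{C_0}{m^\alpha}\qquad(m\ge1).
\end{equation}

\begin{theorem}\label{main}
Let $U$ be an interaction on $\Z$ satisfying \eqref{moment}.
\begin{itemize}
\item[a)] There is a constant $C$, depending only on $b$, such that for all bounded measurable
$f:\Omega\to\R$,
\[
\var_\mu(f)\le C\,\caE(f,f).
\]
In particular, $\var_\mu(f)\le C\big(1+\|\Theta^{1/q}\|_1^2\big)\,\caE(f,f)$ for every coupling
and every $q>2$ with $\|\Theta^{1/q}\|_1<\infty$.
\item[b)] If \eqref{tail} holds for some $\alpha>1$, there is a coupling with
$\Theta(j)=O(j^{1-\alpha})$. In particular, if $\alpha>3$, then $\|\Theta^{1/q}\|_1<\infty$ for
all $q\in(2,\alpha-1)$.
\end{itemize}
\end{theorem}

\begin{remark}
The last sentences of a) and b) together form \cite[Theorem 5.1]{ccr}. The constant there also
depends on $U$, through the density bounds used in its proof.
\end{remark}

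\begin{remark}
The long-range Ising interaction
\[
U(\{x,y\},\si)=-\beta\,\frac{(2\si_x-1)(2\si_y-1)}{|x-y|^{\kappa}}
\]
satisfies \eqref{moment} for all $\beta\in\R$ and $\kappa>2$, whereas \cite{ccr} treats
$\kappa>4$. For $1<\kappa\le2$ and large $\beta$ there are two phases \cite{dyson,fs}. Their
symmetric mixture violates the Poincar\'e inequality, since $\caE$ vanishes on indicators of tail
events.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Part b) is proved in Section \ref{growing}. For part a), we need the following law of large
numbers, proved in Section \ref{equal}.

\begin{lemma}\label{lln}
For every $\epsi>0$ there is an integer $L\ge1$, bounded above in terms of $b$ and $\epsi$ only,
with the following property. For every interval $I$ with $|I|\le L$, every $\si\in\Omega$ and
every $1$-Lipschitz $g:\Omega_I\to\R$, there is $a\in\R$ such that
\[
\int|g-a|\,d\mu_I^\si\le\epsi L .
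\]
\end{lemma}

Take the integer $L$ corresponding to $\epsi=c/(16b)$. Fix a finite interval $\la$ and a boundary
condition $\omega$. Put $\pi=\mu_\la^\omega$, and extend configurations in $\Omega_\la$ by
$\omega$ outside $\la$. Below, $J$ ranges over the intervals of $L$ sites that meet $\la$, and
$I$ stands for $J\cap\la$. Define
\[
P_Jf(\si)=\int f(\xi_I\si_{\la\setminus I})\,\mu_I^\si(d\xi),\qquad G=\sum_J(1-P_J).
\]
Each $P_J$ is a conditional expectation under $\pi$. So $G$ is self-adjoint on $L^2(\pi)$ and
vanishes on constants.

\medskip
\noindent\emph{The spectral gap of $G$.}
Let $Gf=\lambda f$ with $f$ non-constant. We normalize $f$ so that it is $1$-Lipschitz and
$\nabla_xf(\si)=1$ for some $x\in\la$ and $\si\in\Omega_\la$. Then
\begin{equation}\label{eigen}
\lambda=\nabla_xGf(\si)=\sum_J\big(1-\nabla_xP_Jf(\si)\big).
\end{equation}
If $x\in J$, then $P_Jf$ does not depend on the spin at $x$. Each of these $L$ intervals thus
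contributes $1$ to \eqref{eigen}.

If $x\notin J$, put $g(\xi)=f(\xi_I\si_{\la\setminus I})$ and $h=d\mu_I^{\si^x}/d\mu_I^\si$. By
Lemma \ref{ratio}, with $t=v(d(x,I))\le b$,
\[
|h-1|\le e^{4t}-1\le\frac{4t}{c}\le\frac4c\,v(d(x,J)).
\]
Take $a$ as in Lemma \ref{lln}. Since $\int(h-1)\,d\mu_I^\si=0$, we have
\begin{align*}
\nabla_xP_Jf(\si)
&=\int\nabla_xf(\xi_I\si_{\la\setminus I})\,\mu_I^{\si^x}(d\xi)+\int(g-a)(h-1)\,d\mu_I^\si\\
&\le1+\frac{4\epsi L}{c}\,v(d(x,J)).
\end{align*}
At most two intervals $J$ lie at any given distance $r\ge1$ from $x$. Hence \eqref{eigen} gives
\[
\lambda\ge L-\frac{8\epsi L}{c}\sum_{r\ge1}v(r)\ge\frac L2 .
\]
Diagonalizing $G$ on the orthogonal complement of the constants, we conclude that for every
$f:\Omega_\la\to\R$,
\begin{equation}\label{gap}
\var_\pi(f)\le\frac2L\langle f,Gf\rangle_\pi
=\frac2L\sum_J\int\var_{\mu_I^\si}\big(f(\,\cdot\,\si_{\la\setminus I})\big)\,\pi(d\si).
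\end{equation}

\noindent\emph{From blocks to single sites.}
We have $|H_I^\si|\le|I|\,v(0)\le bL$. By \eqref{tilt}, the measure $\mu_I^\si$ and the uniform
measure $u$ on $\Omega_I$ are within a factor $e^{2bL}$ of each other. Using
$\var(g)=\min_a\int(g-a)^2$ and \eqref{cube}, we get, for every $g:\Omega_I\to\R$,
\[
\var_{\mu_I^\si}(g)\le e^{2bL}\var_u(g)\le\frac{e^{4bL}}4\sum_{x\in I}\int(\nabla_xg)^2\,d\mu_I^\si .
\]
Each site belongs to $L$ intervals $J$, so \eqref{gap} yields
\begin{equation}\label{finite}
\var_{\mu_\la^\omega}(f)\le\frac{e^{4bL}}2\sum_{x\in\la}\int(\nabla_xf)^2\,d\mu_\la^\omega .
\end{equation}

\noindent\emph{Infinite volume.}
Let $f:\Omega\to\R$ be bounded and measurable. Apply \eqref{finite} to
$f(\,\cdot\,\omega_{\la^c})$ and integrate with respect to $\mu(d\omega)$:
\[
\big\|f-\E_\mu(f|\fe_{\la^c})\big\|_{L^2(\mu)}^2\le\frac{e^{4bL}}2\,\caE(f,f).
\]
As $\la\uparrow\Z$, backward martingale convergence and tail triviality show that the left-hand
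side tends to $\var_\mu(f)$. This proves a), since $L$ is bounded in terms of $b$.
\end{proof}

\begin{remark}
The constant $C$ is explicit but very large, and we have not tried to optimize it.
\end{remark}

\begin{remark}
Translation invariance only served to define $v$ from the origin. If $v(r)$ is defined as a
supremum over sites and is summable, all the proofs apply to inhomogeneous interactions on $\Z$ or
$\N$. In particular, b) remains true if the sites are ordered as $0,1,-1,2,-2,\dots$ rather than
from left to right, because this relabelling at most doubles distances.
\end{remark}

\section{Appendix: the block-by-block coupling}

Lemma \ref{lln} and part b) of Theorem \ref{main} both come from one coupling. We use it first
with blocks of equal length, and then with blocks of growing length.

\subsection{The recursion}

\begin{lemma}\label{coupling}
Let $V$ be a finite interval or a half-line $(i,\infty)$, cut from left to right into finite
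intervals $B_1,B_2,\dots$ Suppose that $\si$ and $\eta$ agree to the right of $V$ (no condition
if $V$ is a half-line). There is a coupling of $\mu_V^\si$ and $\mu_V^\eta$ for which the
probability $p_k$ of a disagreement in $B_k$ satisfies
\begin{equation}\label{rec}
p_1\le1-c,\qquad p_{k+1}\le(1-c)\,p_k+4\tau(|B_k|).
\end{equation}
\end{lemma}

\begin{proof}
Generate the blocks in order, each from the maximal coupling of its two conditional laws given
the blocks already generated. Once $B_1,\dots,B_k$ are known ($k\ge0$), the two conditional laws
on the rest of $V$ are Gibbs measures whose boundary conditions differ only on the left. Lemma
\ref{ratio} applies with $t\le b$, so the copies differ in $B_{k+1}$ with conditional probability
at most $1-c$. If $k\geq1$ and the copies agree on $B_k$, it applies with $t\le\tau(|B_k|)$. The
conditional probability is then at most $1-e^{-4t}\le4\tau(|B_k|)$.
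\end{proof}

\subsection{Equal blocks: proof of Lemma \ref{lln}}\label{equal}

Let $K=\lceil e^4/(c\epsi)^2\rceil$. There is an integer $R$ with $1\le R\le e^{Kb}$ and
\[
KR\,v(R)\le1 .
\]
Otherwise, with $N=\lfloor e^{Kb}\rfloor$, we would have
\[
b\ge\sum_{R=1}^Nv(R)>\frac1K\sum_{R=1}^N\frac1R\ge\frac{\log(N+1)}K>b .
\]
We take $L=KR\le Ke^{Kb}$.

Let $I$, $\si$ and $g$ be as in the lemma. Delete from $U$ all terms with $\diam(A)\ge R$, and let
$\nu$ be the resulting Gibbs measure on $I$ with boundary condition $\si$. The Hamiltonian changes
by at most $|I|\,v(R)\le1$, so \eqref{tilt} gives
\begin{equation}\label{trunc}
\mu_I^\si\le e^2\,\nu .
\end{equation}
The truncated interaction admits the same $b$ and $c$, and has $\tau(R)=0$.

Cut $I$ into consecutive blocks $B_1,\dots,B_n$, with $n\le K$, all of length $R$ except possibly
the last, which may be shorter. Put
\[
M_k=\E_\nu\big(g\,|\,\fe_{B_1\cup\dots\cup B_k}\big),\qquad M_0=\E_\nu(g).
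\]
Consider two configurations on $B_1\cup\dots\cup B_k$ that differ only in $B_k$. Couple their
continuations by Lemma \ref{coupling}, applied to the truncated interaction. By \eqref{rec}, the
copies disagree in $B_{k+j}$ with probability at most $(1-c)^j$. Counting $B_k$ as well, the
expected number of sites of disagreement is at most
\[
R\sum_{j\ge0}(1-c)^j=\frac Rc .
\]
As $g$ is $1$-Lipschitz, the two values of $M_k$ differ by at most $R/c$. Now $M_{k-1}$ is an
average of $M_k$ over the spins in $B_k$, so $|M_k-M_{k-1}|\le R/c$. Martingale increments are
orthogonal, whence $\var_\nu(g)\le KR^2/c^2$. With $a=\E_\nu(g)$, the bound \eqref{trunc} and the
Cauchy--Schwarz inequality give
\[
\int|g-a|\,d\mu_I^\si\le e^2\sqrt{\var_\nu(g)}\le\frac{e^2}{c\sqrt K}\,L\le\epsi L .
\]
This proves Lemma \ref{lln}.\qed

\subsection{Growing blocks: the decay of $\Theta$}\label{growing}

Summing \eqref{tail} gives $\tau(r)\le C_1r^{1-\alpha}$ for $r\ge1$. Choose $\rho>1$ so close to
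$1$ that $\theta:=\rho^{1-\alpha}>1-c$. Apply Lemma \ref{coupling} to $V=(i,\infty)$ and
$\eta=\si^i$, with $|B_k|=\lceil\rho^k\rceil$. The recursion becomes
\[
p_{k+1}\le(1-c)\,p_k+4C_1\theta^k .
\]
By induction, $p_k\le C_2\theta^k$, where $C_2=\max\{1/\theta,\ 4C_1/(\theta-1+c)\}$. If
$i+j\in B_k$, then $j\le|B_1|+\dots+|B_k|\le\frac{2\rho}{\rho-1}\,\rho^k$. All these bounds are
independent of $i$ and $\si$, so
\[
\Theta(j)\le C_2\,(\rho^k)^{1-\alpha}\le C_2\Big(\frac{2\rho}{\rho-1}\Big)^{\alpha-1}j^{1-\alpha}.
\]
Therefore $\sum_j\Theta(j)^{1/q}<\infty$ for $0<q<\alpha-1$, which completes the proof of
Theorem \ref{main} b).\qed

\end{document}
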